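# Candidate Monotonicity and Proportional Rankings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a ranking rule can satisfy proportionality for solid coalitions (PSC) at every prefix and also be candidate monotone. A general way to obtain proportional rankings is to run a proportional committee rule in reverse sequential mode. We show that no such rule is candidate monotone, whatever the base rule, and that randomization does not help. Every deterministic rule of this kind lets a candidate who gains support fall by ⌊(m−1)/2⌋ of the m positions. The same holds for every rule satisfying the recent axiom robust Rank-PSC+, and for every rule that selects repeatedly from the proportional veto core. We also show that PSC alone is incompatible with Arrow's positive association, the pairwise form of monotonicity. By contrast, irresolute rules can combine PSC, committee monotonicity and candidate monotonicity. Woodall's question for a single committee size remains open.

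## 1 Introduction

The Single Transferable Vote (STV) has two well-known defects. It fails *committee monotonicity*: adding a seat can unseat a winner. It also fails *candidate monotonicity*: a winner can lose because some voters rank it higher. One would like to repair both while keeping STV's guarantee of proportionality for solid coalitions (PSC).

Aziz, Lederer, Peters, Peters and Ritossa (2024) repaired the first defect. One of their constructions takes any rule satisfying PSC and uses it to discard one candidate at a time. This *reverse sequential* rule produces a ranking all of whose prefixes satisfy PSC. Micha and Kizilkaya (2026) and Aziz, Guo and Lederer (2026) have since used the construction to obtain stronger guarantees.

For the second defect, even the case of one committee size is an open problem going back to Woodall (1997). Aziz et al. (2024) tried a natural approach: they applied their construction to the Ordered Phragmén rule, which is candidate monotone, and found that this property is lost. This leaves the hope that a better base rule would work, perhaps one that looks ahead to later rounds or randomizes. We show that there is none.

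**Contributions.** We isolate a weak condition, the *quota test*: the candidate in position t has at most a 1/t share of the first places among the top t candidates. Reverse sequential rules with a proportional base rule pass this test. Our main result is that no rule passing it is candidate monotone (Theorem 4.2). The failure is large. For every position r, some candidate who gains support falls from first place to position r or lower, or from the top r to last place.

We then drop the quota test and strengthen monotonicity instead. No rule satisfying PSC can guarantee that a candidate who gains support stays above everyone it was above before (Theorem 5.2). Finally, we show that the obstacle in our main theorem lies in choosing one ranking or one lottery. An irresolute rule can satisfy all of its axioms (Theorem 6.1).

| Proportionality | Monotonicity | Output | Status |
|---|---|---|---|
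| Quota test | Candidate monotonicity | Ranking or lottery | Impossible (Theorem 4.2) |
| PSC | Positive association | Ranking or lottery | Impossible (Theorem 5.2) |
| Weak PSC | Positive association | Ranking | Possible (Proposition 5.3) |
| PSC and quota test | Candidate monotonicity | Set of rankings | Possible (Theorem 6.1) |
| PSC | Candidate monotonicity | Ranking | Open |

These results fall short of a full solution. We settle neither Woodall's problem nor the last row of the table. Our impossibility proofs also depend on the Droop quota.

## 2 Related Work

**Candidate monotonicity and PSC.** PSC is due to Dummett (1984). Aziz and Lee (2020) showed that their Expanding Approvals Rule satisfies PSC and weakened forms of monotonicity. Janson (2016) showed that the Ordered Phragmén rule satisfies candidate monotonicity and a weakened form of PSC. Peters (2024) combined the two axioms for a fixed committee size, both for irresolute rules and for lotteries; he states his results for the Hare quota. Theorem 6.1 gives an analogue of his irresolute result for rankings. Theorem 4.2 shows that his lottery result has no analogue within the reverse sequential framework.

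**Elimination rules.** Smith (1973) proved that runoff rules based on positional scores are not monotone. In those rules a score determines who is eliminated. We allow the rule to choose among all candidates with at most the average number of first places, using the whole profile and randomization. Our construction relies on the observation of Saari (1989) that plurality outcomes on different sets of candidates can be prescribed independently. We prove the version that we need.

**Stronger proportionality axioms.** Micha and Kizilkaya (2026) and Aziz, Guo and Lederer (2026) strengthen PSC by dualizing the proportional veto core of Moulin (1981). The irresolute rule in Section 6 collects rankings of the kind they construct. Our contribution there is its monotonicity.

## 3 Preliminaries

There are n voters and a set C of m candidates. A *profile* R gives each voter a strict ranking of C. For X ⊆ C, let R|X be the restriction of R to X, and let p_X(c) be the number of voters who rank c first in R|X.

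For a ranking σ, we write σ_t for the candidate in position t, and W_t(σ) or simply W_t for the set of the top t candidates. A *social welfare function* (SWF) maps each profile to a ranking. SWFs correspond exactly to resolute committee monotone rules: for size k, elect W_k. A *randomized SWF* returns a lottery over rankings, and deterministic SWFs are a special case. It satisfies a proportionality condition if every ranking in its support does. We assume neither anonymity nor neutrality.

### 3.1 Candidate Monotonicity

A profile R′ arises from R by *raising c* if c moves up in some ballots and nothing else changes. In that case R arises from R′ by *lowering c*.

**Definition 3.1.** A randomized SWF f is *candidate monotone* if, whenever R′ arises from R by raising c,

$$\Pr[c\in W_k(f(R'))]\ \ge\ \Pr[c\in W_k(f(R))]\qquad\text{for all }k.$$

For a deterministic SWF, this says that raising a candidate never worsens its position.

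### 3.2 Proportionality

A group T of voters is *solid* for S ⊆ C if each member ranks all of S above all of C∖S.

**Definition 3.2.** A committee W of size k satisfies *PSC* if |W ∩ S| ≥ min(ℓ, |S|) whenever ℓ is a positive integer and a group of more than ℓn/(k+1) voters is solid for S. *Weak PSC* requires this only when |S| = ℓ. A ranking satisfies either axiom if all its prefixes do.

The *reverse sequential rule* with base rule g starts from W_m = C and sets W_{t−1} = g(R|W_t, t−1). Aziz et al. (2024) show that it satisfies PSC whenever g satisfies weak PSC.

For a group T and a set S, let D_T(S) be the set of candidates outside S that some member of T prefers to some member of S. A ranking satisfies *robust Rank-PSC+* (Micha and Kizilkaya, 2026) if

$$|W_k\cap S|\ \ge\ \min\{|S|,\ \ell-|D_T(S)\cap W_t|\}$$

for all k ≤ t, all positive integers ℓ, all groups T with |T| > ℓn/(k+1), and all nonempty S ⊆ W_t.

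**Definition 3.3.** A candidate c ∈ X is *safe in X* if p_X(c) > n/|X|. A ranking σ *passes the quota test* if σ_t is not safe in W_t for any t ≥ 2.

**Proposition 3.4.** *The following rules pass the quota test:*

1. *every reverse sequential rule whose base rule satisfies weak PSC;*
2. *every SWF that is defined for all candidate sets, satisfies weak PSC, and keeps the order of the other candidates when its last-ranked candidate is deleted;*
3. *every SWF that satisfies robust Rank-PSC+.*

*Proof.* Suppose that a group T of more than n/t voters ranks σ_t first in R|W_t. In the first two cases, W_{t−1} satisfies weak PSC for R|W_t and committee size t−1. The group T is solid for {σ_t} in this profile, so σ_t ∈ W_{t−1}, a contradiction. In the third case, take k = t−1, ℓ = 1 and S = {σ_t}. Since D_T(S) ∩ W_t is empty, we reach the same contradiction. ∎

## 4 Reverse Sequential Rules and Candidate Monotonicity

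We first show the idea on three candidates.

**Example 4.1.** Consider the following profile with 11 voters.

| 3 voters | 3 voters | 3 voters | 2 voters |
|---|---|---|---|
| y ≻ z ≻ x | z ≻ y ≻ x | x ≻ y ≻ z | x ≻ z ≻ y |

Suppose that a deterministic, candidate monotone SWF passes the quota test. Candidate x is safe, so y or z is ranked last. Say it is z; the other case works with y and z exchanged.

Let the first three voters lower z, so that they report y ≻ x ≻ z. By monotonicity, z is still last. Six voters prefer y to x, so the test puts x second.

Next let one voter change from x ≻ z ≻ y to z ≻ x ≻ y. Now x and z each have four first places, so y is last. Seven voters prefer x to z, so x is first. Lowering x has moved it from second place to first, a contradiction.

The general theorem stretches the two steps of this example across the whole ranking.

**Theorem 4.2.** *Let m ≥ 3, let 1 < r < m, and let n be sufficiently large in terms of m. For every randomized SWF f that passes the quota test, there are a candidate c and profiles R and R′, with R′ arising from R by raising c, such that*

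$$\Pr[c\in W_k(f(R'))]\ \le\ \Pr[c\in W_k(f(R))]-\tfrac14$$

*holds for all k with 1 ≤ k < r, or for all k with r ≤ k < m. If f is deterministic, then c falls from first place to position r or lower, or from the top r to last place.*

Taking r = ⌈m/2⌉ gives a fall of at least ⌊(m−1)/2⌋ positions.

For the proof, write C = {x₁, …, x_{m−2}, y, z} and X_j = {x₁, …, x_j}. For u ∈ {y, z}, let ū be the other of these two candidates, and abbreviate X_j ∪ {u} to X_j + u. We say that a set X *points to* e ∈ X if every candidate in X∖{e} is safe in X. If a ranking passes the quota test and W_t points to e, then σ_t = e.

**Lemma 4.3.** *For sufficiently large n, there are five profiles R, R_y, R_z, R_y′ and R_z′ such that the following hold for both u ∈ {y, z}.*

1. *In all five profiles:*
   - *x₁, …, x_{m−2} are safe in C;*
   - *X_j + u points to x_j for r ≤ j ≤ m−2;*
   - *X_j points to x_j for 2 ≤ j < r.*
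2. *In R, the set X_{r−1} + u points to x₁.*
3. *In R_u and R_u′, the set X_{r−1} + u points to u, and X_{r−1} + ū points to x₁.*
4. *In R_u′, candidate u is safe in C.*
5. *R arises from R_u by raising u, and R_u arises from R_u′ by raising x₁.*

*Proof.* Call the sets named in items 1–3 *relevant*. There are at most two of each size. Put

$$B=12m^2+m!+1,\qquad w_X=B^{\,m+1-|X|}.$$

Start with ⌊n/m!⌋ copies of every ranking, and give the remaining voters arbitrary ballots. In this profile, every p_X(c) differs from n/|X| by less than m!.

A *transfer from b to c in X* is the following operation. Take a voter not used before whose ballot lists C∖X first, then b, then c, and swap b and c. If {b, c} ⊆ Y ⊆ X, this decreases p_Y(b) by one and increases p_Y(c) by one. It changes no other count p_Y(·). The number of transfers below is bounded in terms of m, so there are enough voters when n is large.

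We obtain R by making these transfers.

- For each relevant X ≠ C, let e be the candidate to which X should point by items 1 and 2. For each c ∈ X∖{e}, make w_X transfers from e to c in X.
- For each u ∈ {y, z} and each j, make w_C transfers from u to x_j in C. For each u, make a further m·w_C transfers from u to x₁ in C.

We obtain R_u from R by r·w_X transfers from u to x₁ in X = X_{r−1} + u. We obtain R_u′ from R_u by (2m−1)·w_C transfers from x₁ to u in C. Item 5 is then immediate.

Fix one of the five profiles, a relevant set Y, and a candidate c that should be safe in Y. We claim that the transfers in Y itself give c a net gain of at least w_Y.

- For Y ≠ C, the claim is clear except when Y = X_{r−1} + u and the profile is R_u or R_u′. There x₁ loses (r−1)·w_Y and gains r·w_Y, while x₂, …, x_{r−1} each gain w_Y.
- For Y = C, the transfers defining R give x₁ a gain of (2m+2)·w_C and every other x_j a gain of 2w_C. Each of y and z loses (2m−2)·w_C. In R_u′, the net gains of x₁ and u are therefore 3w_C and w_C.

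The only other transfers that affect p_Y are those in proper supersets of Y. There are fewer than 2m relevant such sets X. Each is used for at most 6m·w_X ≤ 6m·w_Y/B transfers. Since w_Y ≥ B, we get

$$p_Y(c)-\frac{n}{|Y|}\ \ge\ w_Y-\frac{12m^2\,w_Y}{B}-m!\ \ge\ w_Y\Bigl(1-\frac{12m^2+m!}{B}\Bigr)\ >\ 0 .$$

So c is safe in Y, which proves items 1–4. ∎

*Proof of Theorem 4.2.* Take the profiles of Lemma 4.3, and consider a ranking that passes the quota test in one of them. By item 1, its last candidate is some v ∈ {y, z}. Also by item 1, positions m−1, …, r+1 hold x_{m−2}, …, x_r. Hence W_r consists of X_{r−1} and the member of {y, z} other than v. The remaining items give the following.

- In R_u′, candidate ū is last and u is in position r. Then x_{r−1}, …, x₂ fill positions r−1, …, 2, so x₁ is first.
- In R_u, either ū is last and the ranking is the one just described, or u is last and x₁ is in position r.
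- In R, candidate x₁ is in position r. So u is either last or among the top r−1.

Let α_u be the probability that u is last in f(R_u), and let β_u be the probability that u is last in f(R). Then β_y + β_z = 1.

Passing from R_u′ to R_u raises x₁. For each k < r, it changes the probability of x₁ ∈ W_k from 1 to 1 − α_u. Passing from R_u to R raises u. For each k with r ≤ k < m, it changes the probability of u ∈ W_k from 1 − α_u to 1 − β_u.

The four losses in probability are α_y, α_z, β_y − α_y and β_z − α_z. They sum to 1, so one of them is at least 1/4. If f is deterministic, the losses are integers, so one of them equals 1. This gives the stated fall. ∎

**Corollary 4.4.** *For m ≥ 3 and sufficiently large n, none of the rules in Proposition 3.4 is candidate monotone, and neither is any lottery over their outcomes.*

The theorem also has a mirror image. If a candidate is in the proportional veto core of R|X, then at most n/|X| voters rank it last in X (Moulin, 1981). Aziz, Guo and Lederer (2026) study rules that fill the ranking from the top, each time with a member of the veto core of the remaining candidates.

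**Corollary 4.5.** *For m ≥ 3 and sufficiently large n, no such rule is candidate monotone, even if it randomizes. Every deterministic one lets a raised candidate fall by at least ⌊(m−1)/2⌋ positions.*

*Proof.* Given such a rule f, define g by reversing all ballots, applying f, and reversing the result. Then g passes the quota test, so raising some candidate makes it fall under g as in Theorem 4.2. In the reversed profiles, lowering that candidate makes it climb by the same amount under f. Reading this step backwards gives the claim. ∎

## 5 PSC and Positive Association

A rule can satisfy PSC without passing the quota test. For such rules we can still exclude the pairwise form of monotonicity used by Arrow (1950).

**Definition 5.1.** A randomized SWF satisfies *positive association* if, for all candidates c and d, raising c never decreases the probability that c is ranked above d.

For deterministic SWFs, positive association implies candidate monotonicity.

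**Theorem 5.2.** *Let m ≥ 3, and let n = 11 or n ≥ 36. No randomized SWF satisfies PSC and positive association.*

*Proof.* Let s = ⌊n/4⌋ + 1 and q = ⌊n/3⌋ + 1, so that s ≤ q. We have n − s ≥ 2q. For n = 11 both sides equal 8, and for n ≥ 36,

$$n-s\ \ge\ \tfrac{3n}{4}-1\ \ge\ \tfrac{2n}{3}+2\ \ge\ 2q .$$

All voters rank x, y and z above the other candidates. Let s voters report y ≻ z ≻ x, and let s voters report z ≻ y ≻ x. The other n − 2s voters rank x first, and at least q − s of them report each of x ≻ y ≻ z and x ≻ z ≻ y. This is possible because 2q ≤ n.

Since 2s > n/2 voters are solid for {y, z}, PSC for k = 1 puts y or z first. Say that y is first with probability at least 1/2; the other case is the same. Then x is above y with probability at most 1/2.

Now let q − s voters change from x ≻ z ≻ y to z ≻ x ≻ y. Candidate z then has q first places, and x has n − s − q ≥ q. As q > n/3, PSC for k = 2 forces W₂ = {x, z}. So after x is lowered, it is above y with probability 1. This contradicts positive association. ∎

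The proof uses one constraint that goes beyond weak PSC, namely a majority that is solid for two candidates. Without such constraints the impossibility disappears.

In the *Ordered Phragmén rule*, every candidate has size 1, and each voter eats her favorite unfinished candidate at unit speed. Candidates are ranked by the time at which they are finished, and ties are broken by a fixed order. The rule satisfies weak PSC (Janson, 2016). Janson's argument for its candidate monotonicity also gives the following.

**Proposition 5.3.** *The Ordered Phragmén rule satisfies positive association.*

*Proof.* Let R′ arise from R by raising c. Write e_a(t) for the amount of candidate a eaten by time t in R, and τ_a for its finishing time. Primes refer to R′.

We claim that e′_a(t) ≤ e_a(t) for all a ≠ c and all t ≤ τ′_c. We argue by induction over the times at which some candidate is finished in either run. Suppose that the claim holds at time t < τ′_c. Then every candidate finished in R′ is also finished in R. Consider a voter who now eats a ≠ c in R′. All candidates above a in her R′-ballot are finished in R, and these include all candidates above a in her R-ballot. So she eats a in R as well, unless a is already finished there. The claim thus persists until the next finishing time.

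The total amount eaten is the same in both runs. Hence e′_c(t) ≥ e_c(t) for t ≤ τ′_c, which gives τ′_c ≤ τ_c. If a is ranked above c in R′, then the claim gives τ_a ≤ τ′_a ≤ τ′_c ≤ τ_c. If τ_a = τ_c, there is a tie in both runs, and it is broken in the same way. So a is ranked above c in R too. ∎

## 6 Irresolute Rules

An *irresolute SWF* returns a nonempty set of rankings. Its winning committees of size k are the top-k sets of these rankings. Every winning committee therefore extends to one of each larger size and contains one of each smaller size. Following Elkind et al. (2017), such a rule is candidate monotone if a candidate who is in some winning committee of size k is still in one after being raised.

Call y ∈ X *removable from X* if every nonempty group T of voters satisfies

$$|T|\ \le\ \bigl(|D_T(\{y\})\cap X|+1\bigr)\,\frac{n}{|X|}.$$

This is the proportional veto core condition for the reversed profile on X. Let F(R) be the set of rankings σ such that σ_t is removable from W_t for every t.

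**Theorem 6.1.** *The set F(R) is nonempty, and all its rankings satisfy PSC and pass the quota test. If c belongs to a winning committee of F, then this committee still wins after c is raised. In particular, F is candidate monotone.*

*Proof.* Run the Ordered Phragmén rule on R|X, and let y be a candidate finished at the final time |X|/n. The members of any group T eat only y and candidates they prefer to y. They eat |T|·|X|/n in total, so y is removable. Thus every nonempty set has a removable candidate, and F(R) is nonempty.

For the quota test, apply removability to the voters who rank σ_t first in W_t.

For PSC, let T be solid for S with |T| > ℓn/(k+1), and suppose that S ⊄ W_k. Let t > k be minimal with σ_t ∈ S. The members of T prefer only candidates in S to σ_t, so

$$\frac{\ell n}{t}\ \le\ \frac{\ell n}{k+1}\ <\ |T|\ \le\ |S\cap W_t|\,\frac nt .$$

Hence |S ∩ W_k| = |S ∩ W_t| − 1 ≥ ℓ.

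Finally, let σ ∈ F(R) and c ∈ W_k(σ), and let R′ arise from R by raising c. For y ≠ c, raising c can only enlarge the sets D_T({y}). So σ_m, …, σ_{k+1} can still be removed in this order in R′. Since every nonempty set has a removable candidate, this sequence extends to a ranking in F(R′) whose top k candidates are W_k(σ). ∎

By Theorem 4.2, for m ≥ 3 and large n, every way of choosing from F(R) destroys candidate monotonicity, even if the choice is random and depends on the whole profile.

## 7 Conclusions

The reverse sequential construction turns any proportional committee rule into a proportional ranking rule, but the result is never candidate monotone. A candidate monotone SWF satisfying PSC, if one exists, must therefore have two unusual features. It must sometimes place a candidate in position t although more than n/t voters rank it first among the top t. For t = 2, this means ranking a candidate second although a majority prefers it to the winner. It must also sometimes let a raised candidate be overtaken, and compensate by moving it past someone else.

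Whether such a rule exists is open, as is Woodall's question for a single committee size. It also remains to determine whether Theorems 4.2 and 5.2 hold for the Hare quota.
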